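# A short proof of the Coulembier–Heng theorem on actions of finite tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite tensor category act on the category 𝓜 of modules over a finite-dimensional algebra. Coulembier and Heng proved that the summands of the objects P ▷ M, with P projective, form a precluster tilting subcategory which controls projective dimensions and Gorenstein projectives. We prove the whole theorem in about a page, using adjunction and the definition of an almost split sequence. We also give short proofs of their other principal results, and remove a uniseriality hypothesis from one of them.

## 1. The theorem

Let k be an algebraically closed field. Let 𝓒 be a finite tensor category over k, that is, a finite abelian k-linear rigid monoidal category with simple unit **1**. A *module category* is a k-linear abelian category 𝓜 with enough projectives and an action 𝓒 × 𝓜 → 𝓜 that is k-linear and exact in each variable. It is *finite* if it is equivalent to mod A, the category of finite-dimensional modules over a finite-dimensional algebra A.

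We write XM for X ▷ M and XY for X ⊗ Y. The letters P and Q always denote projective objects of 𝓒.

Let 𝓟𝓜 be the full subcategory of direct summands of the objects PM, for M ∈ 𝓜. It is closed under finite direct sums, since PM ⊕ QN is a summand of (P ⊕ Q)(M ⊕ N).

An object G is *𝓒-projective* if PG is projective for every P. It is *Gorenstein projective* if it is the kernel of a differential in a doubly infinite exact complex of projectives that stays exact under Hom(−, R) for every projective R. As in [CH], 𝓜 is *d-Iwanaga–Gorenstein* if every object has a resolution of length at most d by Gorenstein projectives.

**Theorem 1** (Coulembier–Heng [CH, Theorem 1.1]). *Let 𝓜 be a finite 𝓒-module category.*

**(i)** *𝓟𝓜 is precluster tilting in the sense of* [IS]*: it is generating and cogenerating, functorially finite, and closed under the Auslander–Reiten translates τ and τ⁻¹.*

**(ii)** *If pd M = d < ∞, then pd PM = d for every nonzero P.*

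**(iii)** *If pd U ≤ d < ∞ for all U ∈ 𝓟𝓜, then 𝓜 is d-Iwanaga–Gorenstein, and its Gorenstein projectives are exactly its 𝓒-projectives.*

### Previous work

To my knowledge, the only proof in the literature is the original one. Heng and Pfeifer [HP] quote closure under τ and τ⁻¹ from [CH], and use it to show that rigid modules over many Geiss–Leclerc–Schröer algebras are τ-locally free.

This closure is the hard step in [CH], and it rests on §§5.1–5.3 of that paper. The authors prove an enriched Yoneda lemma, construct an abelian category of finitely presented 𝓒-module functors, and classify its projective and 𝓒-projective objects. They then compare an Auslander–Buchweitz approximation of a radical functor with a minimal one. This comparison also uses the theory of 𝓒-projective dimension from their §4. Functorial finiteness is proved separately, by a string diagram calculation.

### What is new

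We replace all of this by one lemma on short exact sequences.

- Applied to an almost split sequence, the lemma gives closure under τ and τ⁻¹ at once.
- Applied to sequences coming from 𝓒, it gives the rest of (i) and the total acyclicity needed in (iii).

The proof of Theorem 1 uses no functor categories, internal Homs, Auslander–Buchweitz theory or minimal morphisms. It also avoids the Nakayama functor and the Auslander–Reiten formula. It is complete at the end of §3, and no result of [CH] is used anywhere in this paper.

Section 4 is a supplement treating the other three theorems in the introduction of [CH]. Theorem 4 there settles a question left open in [CH, §6.2].

### Sources of the ideas

The adjunction argument in the lemma is standard in relative homological algebra; see [Ho] and [Zi, §2.1]. Its application is modelled on a fact about finite groups: an almost split sequence splits on restriction to a subgroup H exactly when its end term is not relatively H-projective [Be, §4.12]. The connection between τ-stability and the coincidence of relative projectives with relative injectives goes back to Auslander and Solberg [AS].

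Our proofs of (ii) and (iii) streamline those in [CH, §4]. From there we keep the use of a top Ext group and of a complete resolution of **1**.

## 2. Standard facts

We use three textbook facts.

**(F1)** For X ∈ 𝓒 with left dual X^∨ and right dual ^∨X, there are natural isomorphisms

$$\operatorname{Hom}(XM,N)\cong \operatorname{Hom}(M,{}^\vee\!X\,N),\qquad \operatorname{Hom}(M,XN)\cong \operatorname{Hom}(X^\vee M,N)$$

[EGNO, §7.1]. So the exact functor X ▷ − has exact adjoints on both sides. It therefore preserves projectives, injectives and projective resolutions, and both isomorphisms extend to Extⁿ.

**(F2)** The tensor product of 𝓒 is exact in each variable. The two dualities are mutually quasi-inverse exact anti-equivalences fixing **1**. If P is projective, so are its two duals, and so are PX and XP for every X ∈ 𝓒 [EGNO, §§2.10, 4.2 and Proposition 6.1.3].

A short exact sequence 0 → L → E → N → 0 is *almost split* if:

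- it does not split;
- every map to N that is not a split epimorphism lifts to E;
- every map from L that is not a split monomorphism extends to E.

**(F3)** In mod A, every indecomposable nonprojective N ends an almost split sequence, and every indecomposable noninjective L starts one. In such a sequence L ≅ τN and N ≅ τ⁻¹L [ARS, §V.1]. The translates respect direct sums, τ kills projectives, and τ⁻¹ kills injectives.

## 3. Proof of Theorem 1

**Lemma 2.** *For a short exact sequence ε in 𝓜, the following are equivalent.*

**(a)** *Hom(U, ε) is exact for all U ∈ 𝓟𝓜.*

**(b)** *Pε splits for all P.*

**(c)** *Hom(ε, U) is exact for all U ∈ 𝓟𝓜.*

*These conditions hold for ε = ηM, where η is any short exact sequence in 𝓒 and M ∈ 𝓜.*

*Proof.* It is enough to test (a) and (c) on the objects U = PM. By (F1),

$$\operatorname{Hom}(PM,\varepsilon)\cong \operatorname{Hom}(M,{}^\vee\!P\,\varepsilon),\qquad \operatorname{Hom}(\varepsilon,PM)\cong \operatorname{Hom}(P^\vee\varepsilon,M).$$

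A short exact sequence splits if and only if it stays exact under every Hom(M, −), and also if and only if it stays exact under every Hom(−, M). By (F2), each dual of P runs through all projectives as P does. So (a) and (c) are each equivalent to (b).

Finally, Pη is a short exact sequence ending in a projective. So it splits, and hence so does PηM. ∎

### Proof of (i)

*Translates.* Let ε: 0 → L → E → N → 0 be almost split. The maps U → N that do not lift to E are exactly the split epimorphisms. So (a) fails if and only if N ∈ 𝓟𝓜. Dually, (c) fails if and only if L ∈ 𝓟𝓜. By Lemma 2,

$$L\in\mathcal{PM}\iff N\in\mathcal{PM}.\tag{1}$$

By (F3), 𝓟𝓜 is closed under τ and τ⁻¹.

*Approximations.* Choose an epimorphism Q → **1**. Its dual is a monomorphism **1** → Q′ with Q′ projective. Complete both maps to short exact sequences and let these act on M. By (a), the epimorphism QM → M is a right 𝓟𝓜-approximation. By (c), the monomorphism M → Q′M is a left 𝓟𝓜-approximation. So 𝓟𝓜 is functorially finite, generating and cogenerating.

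The first map splits if M is projective, and the second splits if M is injective. Hence 𝓟𝓜 contains all projectives and all injectives. ∎

### Proof of (ii)

We may assume M ≠ 0. By (F1), pd PM ≤ d.

Choose N with Extᵈ(M, N) ≠ 0. Let Y be the right dual of P and Z the right dual of Y. The evaluation YZ → **1** is nonzero because Y ≠ 0, so it is an epimorphism because **1** is simple. Since pd M = d, the functor Extᵈ(M, −) is right exact. Therefore

$$\operatorname{Ext}^d(PM,ZN)\cong\operatorname{Ext}^d(M,YZN)\twoheadrightarrow\operatorname{Ext}^d(M,N)\neq0,$$

and pd PM ≥ d. ∎

### Proof of (iii)

Call K a *d-th syzygy* of M if there is an exact sequence

$$0\to K\to R_{d-1}\to\cdots\to R_0\to M\to0$$

with all Rᵢ projective. For d = 0 this means K ≅ M. We prove

$$\{\mathcal C\text{-projectives}\}\subseteq\{\text{Gorenstein projectives}\}\subseteq\{d\text{-th syzygies}\}\subseteq\{\mathcal C\text{-projectives}\}.\tag{2}$$

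*First inclusion.* Splice a projective resolution of **1** with its dual. This gives an exact complex T of projectives in 𝓒 with **1** as the kernel of a differential. If G is 𝓒-projective, then TG is an exact complex of projectives with G as the kernel of a differential. It is spliced from sequences of the form ηG, and every projective R lies in 𝓟𝓜. So Hom(TG, R) is exact by (c).

*Second inclusion.* Truncate the defining complex.

*Third inclusion.* If K is a d-th syzygy of M, then PK is a d-th syzygy of PM by (F1). Since pd PM ≤ d, the object PK is projective.

So the three classes coincide. In particular every d-th syzygy is Gorenstein projective, and 𝓜 is d-Iwanaga–Gorenstein. ∎

This completes the proof of Theorem 1.

**Remarks.**

1. The classical form of the Iwanaga–Gorenstein property also follows directly. Injectives lie in 𝓟𝓜, so they have projective dimension at most d. If R is projective and K is a d-th syzygy of M, then Extᵈ⁺¹(M, R) ≅ Ext¹(K, R) = 0, because K is Gorenstein projective. So R has injective dimension at most d.

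2. Finiteness of 𝓜 was used only to restate (1) in terms of τ. Everything else, including (1), holds in any module category, for example in the category of all modules over an algebra with a 𝓒-action.

3. The proof of (ii) works for any nonzero object of 𝓒 in place of P.

## 4. Supplement: the other principal results of [CH]

### 4.1. Finitistic dimension

Write fin.pd for the supremum of the finite projective dimensions in a class of objects.

**Corollary 3** ([CH, Theorem 1.5]). *We have fin.pd 𝓜 = fin.pd 𝓟𝓜.*

*Proof.* By (ii), every finite projective dimension that occurs in 𝓜 occurs in 𝓟𝓜. ∎

A finite module category 𝓜 is *𝓒-rep-finite* if 𝓟𝓜 = add U for a single object U. In that case 𝓟𝓜 has finitely many indecomposables, so fin.pd 𝓜 < ∞.

### 4.2. Tensor products

Let A and B be nonzero finite-dimensional algebras. Suppose that mod B is an *exact* 𝓒-module category, meaning that PN is projective for all P and all N ∈ mod B. A module over B ⊗ₖ A is a B-module on which A acts by endomorphisms. So 𝓒 acts on 𝓜 = mod(B ⊗ₖ A) by functoriality.

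Coulembier and Heng prove the following when mod B is uniserial [CH, Theorems 1.6 and 6.1]. They leave open whether that hypothesis is needed. It is not.

**Theorem 4.** *We have 𝓟𝓜 = add{B ⊗ₖ V : V ∈ mod A}. In particular, 𝓜 is 𝓒-rep-finite if and only if A is representation-finite.*

*Proof.* We work with left modules. By the Eilenberg–Watts theorem, the exact functor P ▷ − on mod B is isomorphic to W ⊗_B −, where W is a finite-dimensional bimodule that is projective as a right module.

We first show that W is projective as a bimodule. This criterion is known (compare [AR] and [MZ]), but we include the argument. A projective bimodule resolution F• → W splits as a complex of right modules. So for each S ∈ mod B, the complex F• ⊗_B S is a projective resolution of PS. The tensor–Hom adjunction now gives

$$\operatorname{Ext}^1_{B\otimes B^{\rm op}}\bigl(W,\operatorname{Hom}_k(S,S')\bigr)\cong\operatorname{Ext}^1_B(PS,S')=0$$

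for all S, S′ ∈ mod B. As k is algebraically closed, every simple bimodule is of the form Homₖ(S, S′) with S and S′ simple. Hence W is projective.

Thus W is a summand of some (B ⊗ₖ B)ⁿ, and the functor P ▷ − is a summand of (B ⊗ₖ −)ⁿ. Evaluate at M ∈ 𝓜. By naturality, the inclusion and the projection commute with A. So PM is a summand of (B ⊗ₖ V)ⁿ in 𝓜, where V is M restricted to A.

Conversely, an epimorphism Q → **1** makes B a summand of QB. So B ⊗ₖ V is a summand of (QB) ⊗ₖ V ≅ Q(B ⊗ₖ V), and lies in 𝓟𝓜.

For the last statement, if mod A = add V then 𝓟𝓜 = add(B ⊗ₖ V). If 𝓟𝓜 = add U, then mod A = add(U|_A), because every V ∈ mod A is a summand of (B ⊗ₖ V)|_A. ∎

### 4.3. The equivariant Auslander correspondence

For a subcategory 𝓤 = add U of a finite abelian category, let mod 𝓤 be the category of contravariant k-linear functors from 𝓤 to finite-dimensional vector spaces. A finite abelian category has *dominant dimension at least 2* if every projective is the kernel of a map between projective-injective objects.

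The proof in [CH] uses the Auslander–Solberg correspondence. We need only the classical Morita–Tachikawa theorem [Mü, Ta], in the following form.

**(MT)** Let 𝓐 be a finite abelian category, and let 𝓤 = add U contain its projectives and injectives. Then 𝓝 = mod 𝓤 is finite abelian of dominant dimension at least 2. The functor

$$y:\mathcal A\to\mathcal N,\qquad M\mapsto\operatorname{Hom}(-,M)|_{\mathcal U},$$

is fully faithful and left exact. It identifies 𝓤 with the projectives of 𝓝, and the injectives of 𝓐 with the projective-injectives of 𝓝. Up to equivalence, every finite abelian category of dominant dimension at least 2 arises in this way.

It follows that y identifies 𝓐 with the full subcategory D(𝓝) of kernels of maps between projective-injectives. In particular, D(𝓝) is itself a finite abelian category, contains the projectives of 𝓝, and is closed under kernels in 𝓝.

**Theorem 5** ([CH, Theorem 1.3]). *The assignment 𝓜 ↦ mod 𝓟𝓜 is a bijection, up to module equivalence, between:*

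- *the 𝓒-rep-finite finite module categories 𝓜;*
- *the finite module categories 𝓝 of dominant dimension at least 2 in which every object has a 𝓒-projective resolution of length at most 2.*

*The inverse sends 𝓝 to its subcategory of 𝓒-projectives.*

*Proof.* Let 𝓜 be in the first class. By Theorem 1(i), we can apply (MT) to 𝓝 = mod 𝓟𝓜. By (F2), 𝓟𝓜 is stable under 𝓒, so we can let 𝓒 act on 𝓝 by

$$(XF)(U)=F(X^\vee U).$$

This action is clearly exact in F. It is exact in X because, for every short exact sequence η in 𝓒, the sequence ηP splits, and hence so does ηU for U ∈ 𝓟𝓜. By (F1), y is a module functor.

Every F ∈ 𝓝 has a resolution

$$0\to yK\to yU_1\to yU_0\to F\to0$$

with U₀, U₁ ∈ 𝓟𝓜 and K = ker(U₁ → U₀). Each yM is 𝓒-projective, because P(yM) ≅ y(PM). So 𝓝 is in the second class, and 𝓜 ≃ D(𝓝) as module categories.

Now let 𝓝 be any category in the second class, and put 𝓓 = D(𝓝). Acting by P on 𝓒-projective resolutions shows that the hypothesis of (iii) holds with d = 2. By (2), the 𝓒-projectives are the second syzygies, that is, the kernels of maps between projectives. These are exactly the objects of 𝓓, since 𝓓 contains the projectives and is closed under kernels.

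By (F1), 𝓓 is stable under 𝓒. Exactness in 𝓓 is detected by the functors Hom(−, J) with J injective in 𝓓, and these J are injective in 𝓝. So a short exact sequence of 𝓝 with terms in 𝓓 is exact in 𝓓. The restricted action is therefore exact in each variable, and 𝓓 is a finite module category.

The subcategory 𝓟𝓓 consists of projectives of 𝓝. It contains all of them, since each projective R lies in 𝓓 and is a summand of QR for an epimorphism Q → **1**. Hence 𝓓 is 𝓒-rep-finite. The Yoneda equivalence

$$\mathcal N\simeq\operatorname{mod}(\operatorname{proj}\mathcal N)=\operatorname{mod}\mathcal{PD}$$

is a module functor by (F1). Both constructions respect module equivalences, so they are mutually inverse. ∎
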